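# Which iteration rules can be made finitary? Squares, cubes and nonregular operations in Propositional Dynamic Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Propositional Dynamic Logic (PDL) with one additional program $\{a^n \mid n\in S\}$ has a $\Pi^1_1$-hard validity problem whenever $S$ is infinite and has unbounded gaps. This settles the question of Harel, Kozen and Tiuryn about squares and cubes. We also prove that a finite, complement-closed family of operations on arbitrary actions admits a finitary calculus if and only if all its members are regular.

*Math. Subject Class.:* 03B70, 03B45, 03D35, 03F03, 68Q45.

## 1 Introduction

The present paper determines, for large classes of iteration operators, whether the infinitary rules that govern them can be replaced by finitary ones. Its point of departure is the multi-type display calculus for PDL of Frittella, Greco, Kurz and Palmigiano [6]. There, actions are terms, rules are closed under uniform substitution of actions, and positive iteration is governed by an $\omega$-rule. In ordinary notation, this rule reads

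$$\frac{X\vdash[\alpha^n]A\quad\text{for all } n\ge 1}{X\vdash[\alpha^+]A}.$$

Those authors set the removal of this rule as their next goal, within a programme that aims at a uniform proof theory of dynamic logics.

Nothing in the shape of the rule depends on its index set. Any set $S\subseteq\mathbb N$ defines an iteration $\alpha^S=\bigcup_{n\in S}\alpha^n$. More generally, any formal language $L$ defines an operation $L(\alpha_1,\dots,\alpha_n)$. Each such operation has an $\omega$-rule, and the resulting calculus is always complete without cut. We ask which of these rules can be dispensed with.

This question meets an old one. Write $\mathrm{PDL}+a^S$ for the logic in which the new iteration is applied only to one atomic action $a$. Harel, Pnueli and Stavi [9] showed that nonregular programs can make PDL highly undecidable, although some nonregular extensions are decidable [12, 13]. The logic $\mathrm{PDL}+a^S$ was proved undecidable for the powers of two by Harel and Paterson [8], and for Fibonacci-like sequences by Harel and Singerman [10]. Both proofs rely on exponential growth. Harel, Kozen and Tiuryn [7, Chapter 9] note that no undecidability result is known for subexponential growth, and ask about squares and cubes. They conjecture undecidability for cubes, and report evidence pointing to decidability for squares. We know of no later solution.

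Call $S$ *gapped* if, for some $m\ge1$ and some $r$, the set $\{s\in S\mid s\equiv r \bmod m\}$ is infinite and the differences between its consecutive elements are unbounded.

**Theorem A.** *If $S$ is gapped, then validity in $\mathrm{PDL}+a^S$ is $\Pi^1_1$-hard, even when $a$ is the only atomic action. If $S$ is also computable, validity is $\Pi^1_1$-complete.*

The theorem covers squares, cubes, primes, and every other infinite set of density zero.

The decidable extensions of [12, 13] apply their nonregular constructs to designated atomic actions. Once uniform substitution is required, as it is in [6], we obtain two dichotomies. Let $\mathrm{PDL}(\mathcal C)$ be PDL with the operations in $\mathcal C$, applicable to arbitrary actions.

**Theorem B.** *Let $\mathcal C$ be a finite family of languages closed under complement. If all its members are regular, then $\mathrm{PDL}(\mathcal C)$ is decidable. Otherwise its validity problem is $\Pi^1_1$-hard.*

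**Theorem C.** *Let $S\subseteq\mathbb N$ be arbitrary. Over deterministic models, PDL with the operation $\alpha\mapsto\alpha^S$ is decidable if $S$ is ultimately periodic. Otherwise its validity problem is $\Pi^1_1$-hard.*

In each hard case, no finitary calculus is sound and complete, whether or not it uses cut, cyclic proofs or additional types.

The closest precedents for Theorems B and C concern other formalisms. Zetzsche, Kuske and Lohrey [14] obtain the arithmetical hierarchy from any nonregular language by rational transductions and Boolean operations. We take from their work the idea of counting with Myhill–Nerode classes. Bès [3] and Bojańczyk et al. [4] prove undecidability for nonregular extensions of monadic second-order logic, where quantifier alternation is freely available.

The idea behind Theorem A is to use no arithmetic of $S$ at all. A diamond $\langle a^S\rangle$ selects some $s\in S$, and we do not control which. On the witnessing path, *every* two positions at distance $s$ are related by $a^S$. Boxes $[a^S]$ can therefore carry a whole configuration across the jump. The gaps serve only to avoid unintended edges when a model is built.

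Section 2 collects preliminaries. Section 3 introduces the logics and their rules, and Section 4 proves soundness and completeness. Theorem A is proved in Section 5, and Theorems B and C in Section 6. Section 7 describes what remains open, and Section 8 concludes.

## 2 Preliminaries

### 2.1 Propositional Dynamic Logic

Formulas and actions are given by

$$A::=p\mid\neg p\mid A\wedge A\mid A\vee A\mid\langle\alpha\rangle A\mid[\alpha]A,\qquad \alpha::=a\mid A?\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^* .$$

Negation is extended to all formulas by duality. The symbols $\to,\leftrightarrow,\top,\bot$ are defined as usual, and $\alpha^+=\alpha;\alpha^*$. Models $(W,(R_a)_a,V)$, the relations $R_\alpha$ and truth are standard [7]. A model is *deterministic* if every $R_a$ is a partial function. Validity is decidable over all models [5] and over deterministic models [2].

Fix a finite set $\Pi$ of atomic propositions. The *trace* of an $a$-path $v_0\dots v_n$ is the word over $\mathcal P(\Pi)$ whose $i$-th letter is the set of members of $\Pi$ true at $v_i$.

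**Lemma 2.1.** *From a regular language $E\subseteq\mathcal P(\Pi)^*$ one can compute a PDL formula $\mathrm{Shape}(E)$ which holds at $v$ iff the trace of every finite $a$-path from $v$ is a prefix of a word in $E$.*

*Proof.* For $\gamma\subseteq\Pi$, let $\hat\gamma$ be the conjunction of literals describing $\gamma$. The words $w$ such that $\gamma w$ is not a prefix of a word in $E$ form a regular language. In a regular expression for it, replace each letter $\gamma'$ by $a;\hat\gamma'?$, the empty word by $\top?$, and the empty set by $\bot?$. Call the result $\pi_\gamma$, and take $\bigwedge_\gamma[\hat\gamma?;\pi_\gamma]\bot$. ∎

### 2.2 Counter machines

A *machine* has finitely many states, an initial state $q_0$, counters $c_0,c_1,c_2$ with values in $\mathbb N$, and finitely many transitions $\tau=(q,\mathrm{op},q')$. The operations are:

- $\mathrm{inc}_k$, for $k=1,2$, which adds one to $c_k$;
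- $\mathrm{dec}_k$, for $k=0,1,2$, which is enabled when $c_k>0$ and subtracts one from $c_k$;
- $\mathrm{zero}_k$, for $k=1,2$, which is enabled when $c_k=0$ and changes no counter;
- $\mathrm{guess}$, which adds an arbitrary natural number to $c_0$.

Put $\delta_k(\tau)=1$ if the operation of $\tau$ is $\mathrm{inc}_k$, $\delta_k(\tau)=-1$ if it is $\mathrm{dec}_k$, and $\delta_k(\tau)=0$ otherwise. A machine *diverges* if it has an infinite run from $q_0$ with all counters initially zero.

We use the following known fact [1, 9]. It is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter machine, started with zero counters, has a run that visits its initial state infinitely often.

**Lemma 2.2.** *Divergence is $\Sigma^1_1$-hard.*

*Proof.* Take a two-counter machine with counters $c_1,c_2$. Replace each transition $(q,\mathrm{op},q')$ by a chain through fresh states. The chain performs $\mathrm{guess}$ if $q=q_0$, then $\mathrm{dec}_0$, then $\mathrm{op}$.

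An infinite run of the new machine decrements $c_0$ infinitely often. It must therefore guess infinitely often, and so it visits $q_0$ infinitely often. Conversely, a run that visits $q_0$ infinitely often is simulated by guessing, at each visit, the number of steps until the next one. ∎

Each hardness result below is proved by computing, from a machine, a formula that is satisfiable iff the machine diverges.

## 3 Language and rules

**Operations on actions.** A language $L\subseteq\{1,\dots,n\}^*$ defines an $n$-ary operation by

$$R_{L(\alpha_1,\dots,\alpha_n)}=\bigcup_{i_1\dots i_k\in L}R_{\alpha_{i_1};\dots;\alpha_{i_k}},$$

where the empty word contributes the identity relation. The complement $\overline L$ is taken over the same alphabet. Composition, choice and star are the operations defined by $\{12\}$, $\{1,2\}$ and $1^*$. The iteration $\alpha^S$ is defined by $\{1^n\mid n\in S\}$.

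The logic $\mathrm{PDL}(\mathcal C)$ adds the operations of $\mathcal C$ to the grammar of actions. Thus $\mathrm{PDL}+a^S$ is a fragment of such a logic.

**The calculus.** Our lower bounds do not depend on a proof format, so we use labelled sequents for brevity. A sequent $\Gamma$ is a finite set of labelled formulas $x{:}A$ and relational atoms $xay$. It is *valid* if, in every model, each assignment of states to labels that satisfies the relational atoms makes some labelled formula true.

For $w=i_1\dots i_k$, write $[\alpha_w]$ for $[\alpha_{i_1}]\cdots[\alpha_{i_k}]$, and similarly $\langle\alpha_w\rangle$. The calculus $\mathsf G(\mathcal C)$ has the axioms $\Gamma,x{:}p,x{:}\neg p$ and the following rules. The principal formula may also belong to $\Gamma$.

$$\frac{\Gamma,x{:}A,x{:}B}{\Gamma,x{:}A\vee B}\qquad
\frac{\Gamma,x{:}A\qquad\Gamma,x{:}B}{\Gamma,x{:}A\wedge B}\qquad
\frac{\Gamma,x{:}B\wedge A}{\Gamma,x{:}\langle B?\rangle A}\qquad
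\frac{\Gamma,x{:}\neg B\vee A}{\Gamma,x{:}[B?]A}$$

$$\frac{\Gamma,xay,y{:}A}{\Gamma,xay,x{:}\langle a\rangle A}\qquad
\frac{\Gamma,xay,y{:}A}{\Gamma,x{:}[a]A}\ (y\text{ fresh})$$

$$\frac{\Gamma,x{:}\langle\alpha_w\rangle A}{\Gamma,x{:}\langle L(\vec\alpha)\rangle A}\ (w\in L)\qquad
\frac{\Gamma,x{:}[\alpha_w]A\quad\text{for all }w\in L}{\Gamma,x{:}[L(\vec\alpha)]A}\ (\omega_L)$$

Here $L$ ranges over $\mathcal C$ and the three regular operations. For PDL itself, calculi of this kind are known [11].

**Finitary calculi.** By a *finitary calculus* we mean any proof system whose proofs are finite objects that an algorithm can check. The theorems of such a system are recursively enumerable. Hence a logic with a $\Pi^1_1$-hard validity problem has no sound and complete finitary calculus.

## 4 Soundness and completeness

This section shows, by the usual saturation argument, that the infinitary rules capture exactly the logics under study.

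**Proposition 4.1.** *A formula $A$ of $\mathrm{PDL}(\mathcal C)$ is valid iff $x{:}A$ is derivable in $\mathsf G(\mathcal C)$.*

*Proof.* The axioms are valid and each rule preserves validity.

Suppose that $x{:}A$ is not derivable. Any rule instance with an underivable conclusion has an underivable premise. Keeping principal formulas, we can therefore build an increasing sequence of underivable sequents, starting from $x{:}A$. We arrange that every formula that appears is eventually treated. A formula $\langle a\rangle B$ is treated for each matching relational atom, and a formula $\langle L(\vec\alpha)\rangle B$ for each $w\in L$. This is possible because there are only countably many such tasks.

Let $\Gamma$ be the union of the sequence. Take its labels as states, read each $R_a$ off its relational atoms, and make $p$ true at $y$ iff $y{:}\neg p\in\Gamma$. We claim:

1. if $y{:}C\in\Gamma$, then $C$ is false at $y$;
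2. if $y{:}\langle\alpha\rangle B\in\Gamma$ and $yR_\alpha z$, then $z{:}B\in\Gamma$;
3. if $y{:}[\alpha]B\in\Gamma$, then $z{:}B\in\Gamma$ for some $z$ with $yR_\alpha z$.

The proof is by simultaneous induction on the size of $C$ and of $\alpha$, not counting negation signs, with $B$ arbitrary.

Claim 1 holds for literals because $\Gamma$ contains no axiom. It follows from saturation for $\wedge$ and $\vee$, and from claims 2 and 3 for modalities. For atomic actions, claims 2 and 3 hold by saturation. For a test $C?$ they follow from saturation and claim 1 for $C$ and $\neg C$. For $L(\vec\alpha)$ they follow by applying the induction hypothesis along the letters of the relevant word $w\in L$.

By claim 1, $A$ is false at $x$. ∎

**Corollary 4.2.** *If $\mathcal C$ is a finite family of computable languages, validity in $\mathrm{PDL}(\mathcal C)$ is in $\Pi^1_1$.*

*Proof.* A sequent is derivable iff it belongs to every set of sequents that contains the axioms and is closed under the rules. This closure condition is arithmetical. ∎

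## 5 One-letter programs

In this section we prove Theorem A. Let $S$ be gapped, with witnesses $m$ and $r$. Then:

> **(G)** For every $n$ there is $s\in S$ with $s>n$ and $s\equiv r\bmod m$, such that $s+d\notin S$ for every multiple $d$ of $m$ with $0<d\le n$.

Condition (G) gives free space on only one side of $s$. We will therefore be able to say only that a mark does not move to the left relative to a reference point, which we call the anchor. We compensate by storing each of $c_1,c_2$ twice. The copy to the left of the anchor can only be too small, and justifies decrements. The copy to the right can only be too large, and justifies zero tests. The counter $c_0$ is never tested for zero and needs only a left copy.

**Blocks.** Fix a machine. A *colour* is an element $e$ of $\mathbb Z/2m\mathbb Z$. Consider a colour $e$, a transition $\tau$ with $\delta_k=\delta_k(\tau)$, and natural numbers $l_0,l_1,l_2,u_1,u_2$ such that

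$$l_k+\delta_k\ge0,\qquad u_k+\delta_k\ge0,\qquad u_k=0\ \text{ if }\tau\text{ performs }\mathrm{zero}_k. \tag{5.1}$$

These data place atomic propositions, called *marks*, at the following integer positions.

| Mark | Positions |
|---|---|
| $\mathsf{anc}^e_\tau$ | $0$, the anchor |
| $\mathsf{lin}^e_k$, for $k=0,1,2$ | $-mj$, for $0\le j<l_k$ |
| $\mathsf{lout}^e_k$, for $k=0,1,2$ | $-m(l_k+\delta_k)$ |
| $\mathsf{rin}^e_k$, for $k=1,2$ | $mu_k$ |
| $\mathsf{rout}^e_k$, for $k=1,2$ | $mj$, for $0\le j<u_k+\delta_k$ |

There is one exception: if $\tau$ performs $\mathrm{guess}$, the mark $\mathsf{lout}^e_0$ is omitted.

To form a *block*, take any finite interval of integers containing all marked positions. List the set of marks at each of its positions, and append a letter $\{\#\}$.

The set $\mathcal B$ of all blocks is effectively regular. Indeed, for fixed $e$ and $\tau$, the marks $\mathsf{lin}^e_k$ form a progression of step $m$ that ends at the anchor. The mark $\mathsf{lout}^e_k$ lies at a prescribed bounded distance from the other end of this progression, or from the anchor if the progression is empty. The same holds for $\mathsf{rout}^e_k$ and $\mathsf{rin}^e_k$ on the right. A finite automaton can check all this, together with (5.1).

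**The formula.** Write $\tau\triangleright\tau'$ if $\tau'$ starts in the state where $\tau$ ends. Let $\Phi$ be the conjunction of the following formulas, for all applicable $e$, $k$ and $\tau$:

$$\begin{aligned}
&\text{(F1)}&&\mathrm{Shape}(\mathcal B^*),\\
&\text{(F2)}&&\langle a^*\rangle\Big(\bigvee\nolimits_{\tau'\text{ starting in }q_0}\mathsf{anc}^0_{\tau'}\ \wedge\ \neg\mathsf{lin}^0_0\wedge\neg\mathsf{lin}^0_1\wedge\neg\mathsf{lin}^0_2\Big),\\
&\text{(F3)}&&[a^*]\Big(\mathsf{anc}^e_\tau\to\langle a^S\rangle\bigvee\nolimits_{\tau\triangleright\tau'}\mathsf{anc}^{e+1}_{\tau'}\Big),\\
&\text{(F4)}&&[a^*]\big(\mathsf{lout}^e_k\to[a^S]\neg\mathsf{lin}^{e+1}_k\big),\\
&\text{(F5)}&&[a^*]\big(\mathsf{rout}^e_k\to[a^S]\neg\mathsf{rin}^{e+1}_k\big).
\end{aligned}$$

**Lemma 5.1.** *If $\Phi$ is satisfiable, then the machine diverges.*

*Proof.* Start at a state satisfying $\Phi$. Follow a path witnessing (F2), and then repeatedly a path witnessing (F3). This gives a single $a$-path with positions $x_0\le x_1\le\cdots$ and transitions $\tau_0\triangleright\tau_1\triangleright\cdots$. Position $x_i$ carries the anchor mark for $\tau_i$ of colour $i\bmod 2m$, and $s_i:=x_{i+1}-x_i$ belongs to $S$.

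By (F1), no position carries two anchor marks, so $s_i>0$. Also by (F1), a letter $\{\#\}$ occurs between any two anchors. The trace of the path is therefore an infinite concatenation of blocks. Let $l^i_k,u^i_k$ be the parameters of the block containing $x_i$, and put $\delta^i_k=\delta_k(\tau_i)$. Any other blocks play no role. We claim that

$$l^{i+1}_k\le l^i_k+\delta^i_k\qquad\text{and}\qquad u^{i+1}_k\ge u^i_k+\delta^i_k, \tag{5.2}$$

except that the first inequality may fail when $k=0$ and $\tau_i$ guesses.

For the first inequality, put $n=l^i_k+\delta^i_k$ and $e=i\bmod 2m$. Position $x_i-mn$ carries $\mathsf{lout}^e_k$. Position $x_{i+1}-mn$ lies $s_i$ steps further along the path, so by (F4) it does not carry $\mathsf{lin}^{e+1}_k$. Hence $n\ge l^{i+1}_k$.

For the second inequality, put $n=u^{i+1}_k$. Position $x_{i+1}+mn$ carries $\mathsf{rin}^{e+1}_k$. By (F5), position $x_i+mn$ does not carry $\mathsf{rout}^e_k$. Hence $n\ge u^i_k+\delta^i_k$.

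We now execute $\tau_0,\tau_1,\dots$ in order, maintaining counter values $c^i_k$ with

$$l^i_k\le c^i_k\quad(k=0,1,2),\qquad c^i_k\le u^i_k\quad(k=1,2).$$

This holds for the initial values, since $l^0_k=0$ by (F2). Suppose it holds at step $i$.

If $\tau_i$ performs $\mathrm{dec}_k$, then $c^i_k\ge l^i_k\ge1$ by (5.1). If it performs $\mathrm{zero}_k$, then $c^i_k\le u^i_k=0$. So $\tau_i$ is enabled. If $\tau_i$ guesses, let it add $l^{i+1}_0$. By (5.2), the invariant holds at step $i+1$. ∎

**Lemma 5.2.** *If the machine diverges, then $\Phi$ holds at $0$ in a model on $\mathbb N$ in which $R_a$ is the successor relation.*

*Proof.* Take an infinite run that performs $\tau_i$ from the counter values $c^i_k$. Put

$$w_i=m\big(1+\max\{c^j_k\mid j\le i+1,\ k\le2\}\big).$$

Let $x_0=w_0$. Given $x_i$, choose $s_i$ by (G) for $n=x_i+w_i+w_{i+1}+1$, and put $x_{i+1}=x_i+s_i$.

On the interval $[x_i-w_i,\ x_{i+1}-w_{i+1})$, write the block with anchor at $x_i$, transition $\tau_i$, colour $i\bmod 2m$, and parameters $l_k=c^i_k$ and $u_k=c^i_k$. Call it block $i$.

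Condition (5.1) holds because $\tau_i$ is enabled. All marks of blocks $i$ and $i+1$ are within $w_i$ of their respective anchors. Since $s_i>w_i+w_{i+1}+1$, the interval has room for the marks and the final $\{\#\}$. These intervals partition $\mathbb N$, and (F1)–(F3) hold by construction.

For (F4) and (F5), suppose that $y\le z$ carry $\mathsf{lout}^e_k$ and $\mathsf{lin}^{e+1}_k$ respectively, or $\mathsf{rout}^e_k$ and $\mathsf{rin}^{e+1}_k$ respectively. We must show that $z-y\notin S$.

The two colours differ, so $y$ lies in some block $h$ and $z$ in a later block $i+1$. Moreover $i\equiv h\bmod 2m$. Write $z-y=s_i+d$, so that

$$d=(z-x_{i+1})+(x_i-x_h)-(y-x_h).$$

The first and last brackets are multiples of $m$. The middle one is congruent to $(i-h)r$, hence to $0$, modulo $m$. Thus $m$ divides $d$. Also $d\le w_i+x_i$. By the choice of $s_i$, it suffices to show that $d>0$.

- If $h<i$, then $z-s_i\ge x_i-w_i>y$, because block $i$ begins at $x_i-w_i$.
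- If $h=i$ and the marks are left marks, then $y-x_i=-mc^{i+1}_k<z-x_{i+1}$.
- If $h=i$ and the marks are right marks, then $y-x_i<mc^{i+1}_k=z-x_{i+1}$.

In each case $d>0$. ∎

Theorem A follows from Lemmas 2.2, 5.1 and 5.2, with Corollary 4.2 giving the upper bound. The model of Lemma 5.2 is deterministic, so the lower bound also holds over deterministic models.

**Corollary 5.3.**

1. *Validity in $\mathrm{PDL}+a^S$ is $\Pi^1_1$-complete when $S$ is the set of primes, the set of factorials, or the range of a polynomial $f:\mathbb N\to\mathbb N$ of degree at least two.*
2. *Let $S=P\cup Z$, where $P$ is ultimately periodic and $Z$ has density zero. Then validity is decidable if $S$ is ultimately periodic, and $\Pi^1_1$-hard otherwise.*
3. *Validity is $\Pi^1_1$-hard for almost every $S$ with respect to the coin-tossing measure.*

*Proof.* The sets in item 1 are infinite, computable and of density zero. They are therefore gapped with $m=1$.

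In item 2, an ultimately periodic $S$ defines a regular program. Otherwise $Z\setminus P$ is infinite. Let $m$ be a period of $P$. Some residue class modulo $m$ then meets $P$ finitely often and $Z$ infinitely often, and this class shows that $S$ is gapped.

For item 3, almost every set is infinite and omits arbitrarily long intervals. ∎

## 6 Operations on arbitrary actions

An operation defined by a regular language can be eliminated in favour of a regular expression. The decidable halves of Theorems B and C therefore follow from [5] and [2]. This section proves the hard halves.

### 6.1 A language and its complement

Let $L\subseteq\Sigma^*$ be nonregular, where $\Sigma=\{1,\dots,n\}$. Write $u\equiv v$ if, for all $t\in\Sigma^*$, we have $ut\in L$ iff $vt\in L$. Call a word *reduced* if no shorter word is equivalent to it.

By the Myhill–Nerode theorem there are infinitely many reduced words. Since $\equiv$ is a right congruence, every prefix of a reduced word is reduced. König's lemma thus gives an infinite word $g$ all of whose prefixes are reduced. The word $g$ is used only to verify the reduction, and need not be computable.

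**Registers.** We use the register names $P_k,P'_k$ for $k=0,1,2$, and $Z_k,Z'_k$ for $k=1,2$. The atomic actions are the pairs $(\rho,\sigma)$, where $\sigma\in\Sigma$ and $\rho$ is a register or the symbol $\mathsf{all}$. Let $\mathbb A$ denote both the set of these actions and their union. Put $\mathrm{add}(\rho)=\bigcup_\sigma(\rho,\sigma)$.

For $w\in\mathbb A^*$, the *content* $\rho(w)\in\Sigma^*$ of a register $\rho$ is obtained as follows. Replace each $(\rho,\sigma)$ and each $(\mathsf{all},\sigma)$ in $w$ by $\sigma$, and erase all other letters.

Let $\beta_\sigma=(\rho,\sigma)\cup(\mathsf{all},\sigma)$, and let $\eta$ be the union of the erased actions. For $M\in\{L,\overline L\}$, define

$$M_\rho=\eta^*;M(\beta_1;\eta^*,\ \dots,\ \beta_n;\eta^*).$$

This action relates the endpoints of exactly those paths whose label $w$ satisfies $\rho(w)\in M$. Using a fresh atomic proposition $p_\rho$ for each register, put

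$$\begin{aligned}
\mathrm{Frame}&=[\mathbb A^*]\bigwedge_{b\in\mathbb A}\langle b\rangle\top\ \wedge\ \bigwedge_\rho\big([L_\rho]p_\rho\wedge[\overline L_\rho]\neg p_\rho\big),\\
\mathrm{Eq}(\rho,\rho')&=[\mathrm{add}(\mathsf{all})^*](p_\rho\leftrightarrow p_{\rho'}).
\end{aligned}$$

**Lemma 6.1.** *Suppose that a path labelled $w$ leads from a state satisfying $\mathrm{Frame}$ to $v$. Then $\mathrm{Eq}(\rho,\rho')$ holds at $v$ iff $\rho(w)\equiv\rho'(w)$.*

*Proof.* For each $t\in\Sigma^*$, the corresponding sequence of $\mathsf{all}$-actions can be executed from $v$. At the end of any such execution, $p_\rho$ holds iff $\rho(w)t\in L$, and likewise for $\rho'$. ∎

**The formula.** For $k=1,2$, define

$$\begin{aligned}
F(\mathrm{inc}_k,A)&=\langle\mathrm{add}(P_k)\rangle[\mathrm{add}(Z_k)]A,\\
F(\mathrm{dec}_k,A)&=\neg\mathrm{Eq}(P_k,P'_k)\wedge[\mathrm{add}(P'_k)]\langle\mathrm{add}(Z'_k)\rangle A,\\
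F(\mathrm{zero}_k,A)&=\mathrm{Eq}(Z_k,Z'_k)\wedge A.
\end{aligned}$$

For the counter $c_0$, define

$$F(\mathrm{guess},A)=\langle\mathrm{add}(P_0)^*\rangle A,\qquad
F(\mathrm{dec}_0,A)=\neg\mathrm{Eq}(P_0,P'_0)\wedge[\mathrm{add}(P'_0)]A.$$

Treating the states of the machine as atomic propositions, let

$$\Psi=\mathrm{Frame}\wedge q_0\wedge[\mathbb A^*]\bigwedge_q\Big(q\to\bigvee_{(q,\mathrm{op},q')}F(\mathrm{op},q')\Big),$$

where the disjunction ranges over the transitions leaving $q$.

Say that $w\in\mathbb A^*$ *has value* $c\in\mathbb N^3$ if $|P_k(w)|-|P'_k(w)|=c_k$ for $k=0,1,2$, and $|Z_k(w)|-|Z'_k(w)|=c_k$ for $k=1,2$.

**Lemma 6.2.** *$\Psi$ is satisfiable iff the machine diverges.*

*Proof.* Suppose that $\Psi$ holds at some state. We construct a run together with a path from that state. When the run is in configuration $(q,c)$, the path ends at a state satisfying $q$, and its label $w$ has value $c$. We also maintain:

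> **(I)** Each $P'_k(w)$ is a prefix of $P_k(w)$, and each $Z_k(w)$ is a prefix of $g$.

The empty path meets these requirements initially. At each stage, choose a transition whose disjunct is true at the end of the path, and follow its modalities. At a diamond, take any witness. At a box we may append any letter we wish, because all actions are executable.

- For $\mathrm{inc}_k$, append to $Z_k$ the next letter of $g$.
- For $\mathrm{dec}_k$, Lemma 6.1 gives $P'_k(w)\ne P_k(w)$, so $c_k>0$ by (I). Append to $P'_k$ the next letter of $P_k(w)$.
- For $\mathrm{zero}_k$, the word $Z'_k(w)$ is equivalent to the reduced word $Z_k(w)$. It is therefore no shorter, and $c_k=0$.
- For $\mathrm{guess}$, add to $c_0$ the length of the witnessing path.

In each case the transition is enabled and the requirements are preserved. Hence the machine diverges.

Conversely, suppose that the machine diverges. Take the model on $\mathbb A^*$ in which each action $b$ leads from $w$ to $wb$. Make $p_\rho$ true at $w$ iff $\rho(w)\in L$. Consider the dual condition:

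> **(II)** Each $P_k(w)$ is a prefix of $g$, and each $Z'_k(w)$ is a prefix of $Z_k(w)$.

Make $q$ true at $w$ iff $w$ satisfies (II) and has a value $c$ such that an infinite run starts from $(q,c)$. Then $\mathrm{Frame}\wedge q_0$ holds at the empty word.

Suppose that $q$ holds at $w$, and take the first transition of such a run. Its disjunct holds at $w$, for the following reasons.

- For $\mathrm{inc}_k$ and $\mathrm{guess}$, witness the diamond by the next letters of $g$.
- For $\mathrm{dec}_k$, the word $P'_k(w)$ is shorter than the reduced word $P_k(w)$, so $\neg\mathrm{Eq}(P_k,P'_k)$ holds. If $k\neq0$, witness the diamond by the next letter of $Z_k(w)$, which exists because $c_k>0$.
- For $\mathrm{zero}_k$, condition (II) gives $Z'_k(w)=Z_k(w)$.

The boxes extend only registers $Z_k$ and $P'_k$, which preserves (II) whatever letter is appended. So $\Psi$ holds at the empty word. ∎

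Theorem B now follows from Lemma 2.2.

### 6.2 Deterministic models

Let $S\subseteq\mathbb N$ not be ultimately periodic. We use a single atomic action $a$.

**Lemma 6.3.** *If $h\ne n$, there is $j\ge1$ with $h+j\in S$ and $n+j\notin S$.*

*Proof.* Otherwise $t\in S$ implies $t+(n-h)\in S$ for all large $t$. On each residue class modulo $|n-h|$, the characteristic function of $S$ is then eventually monotone, hence eventually constant. This makes $S$ ultimately periodic. ∎

**Records.** Colours $e$ now range over $\mathbb Z/2\mathbb Z$. Each letter below stands for a position at which that letter, and none of the others, is true. A *record* of colour $e$ for a transition $\tau$ is a word

$$\mathsf t^e_\tau\ v_0\,v_1\,v_2\ (\mathsf z^e)^j\ \#^e\qquad(j\ge1).$$

Here $v_k$ consists of $(\mathsf i^e_k\,\mathsf o^e_k)^{n_k}$, for some $n_k\ge0$, followed by:

- one letter $\mathsf o^e_k$, if $\tau$ performs $\mathrm{inc}_k$;
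- one letter $\mathsf i^e_k$, if $\tau$ performs $\mathrm{dec}_k$;
- any number of letters $\mathsf o^e_0$, if $k=0$ and $\tau$ guesses;
- nothing, in all other cases.

If $\tau$ performs $\mathrm{zero}_k$, we require $n_k=0$. Thus the numbers of letters $\mathsf i^e_k$ and $\mathsf o^e_k$ are the values of $c_k$ before and after a correct execution of $\tau$.

Let $E$ be the regular language of finite sequences of records satisfying three conditions. The colours alternate. Consecutive transitions are related by $\triangleright$. The first record starts in $q_0$ and contains no letter $\mathsf i^e_k$.

In a deterministic model, the formula

$$\mathrm{Shape}(E)\wedge[a^*]\langle a^+\rangle(\#^0\vee\#^1) \tag{6.1}$$

says that the unique maximal $a$-path carries an infinite sequence of this kind. The sequence describes a run iff the outputs of each record agree with the inputs of the next.

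**Comparing records.** For each $e$ and $k$, let $(X,Y)$ be either ordering of the pair $\mathsf o^e_k,\ \mathsf i^{e+1}_k$. For $U\in\{X,Y\}$, define

$$\alpha_U=\big(a;(\neg(U\vee\mathsf z^{e+1}\vee\#^{e+1}))?\big)^*;a;(U\vee\mathsf z^{e+1})?.$$

This action moves to the next position carrying $U$ or $\mathsf z^{e+1}$, and cannot pass $\#^{e+1}$. Using a fresh atomic proposition $p$ for each choice of $e$, $k$ and $(X,Y)$, add the conjunct

$$[a^*]\Big((p\to\mathsf z^{e+1})\ \wedge\ \big(\textstyle\bigvee_\tau\mathsf t^e_\tau\to[\alpha_X^S]\neg p\big)\ \wedge\ \big(Y\to\langle\alpha_Y^S\rangle p\big)\Big). \tag{6.2}$$

**Lemma 6.4.** *The conjunction of (6.1) and all instances of (6.2) has a deterministic model iff the machine diverges.*

*Proof.* Consider a record of colour $e$ together with its successor. Suppose that they contain $n$ letters $X$ and $n'$ letters $Y$. All of these precede the letters $\mathsf z^{e+1}$.

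From the start of the first record, the $j$-th letter $\mathsf z^{e+1}$ is reached in exactly $n+j$ steps of $\alpha_X$. From a letter $Y$ followed by $h$ further letters $Y$, it is reached in exactly $h+j$ steps of $\alpha_Y$.

Suppose that (6.2) holds and $n'>n$. Apply the diamond at the letter $Y$ with $h=n$. It gives $j$ such that $n+j\in S$ and $p$ holds at the $j$-th letter $\mathsf z^{e+1}$. This contradicts the box. Hence $n'\le n$, and the opposite ordering gives equality. Every deterministic model therefore describes an infinite run.

Conversely, write an infinite run as a sequence of records on $\mathbb N$, so that always $n'=n$. Make $p$ true at the $j$-th letter $\mathsf z^{e+1}$ iff $n+j\notin S$. Make it false elsewhere, including throughout the first record. The first two clauses of (6.2) then hold.

For each $h<n$, Lemma 6.3 supplies a $j$ that witnesses the corresponding diamond. Each record needs only finitely many such witnesses, so we choose its string of letters $\mathsf z$ long enough to contain them all. The first record has no input letters, so no other diamonds arise. ∎

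Theorem C follows from Lemma 2.2.

## 7 The open issue of bounded gaps

Theorem A does not cover nonregular sets whose intersection with every arithmetic progression is finite or has bounded gaps. Two examples are the nonsquares and the positive integers in which $2$ occurs with even exponent. Lemma 5.1 remains true for these sets, since it uses no property of $S$. What fails is the construction of a model in Lemma 5.2. We do not know whether some nonregular set of this kind makes $\mathrm{PDL}+a^S$ decidable.

We also do not know whether closure under complement can be removed from Theorem B, or determinism from Theorem C. Both hypotheses address the same difficulty: different diamonds may be witnessed on different branches. The complement lets us determine membership in $L$ by boxes alone, and determinism keeps all witnesses on one path.

## 8 Conclusions

Every language gives an operation on actions with a sound and cut-free complete infinitary rule. Whether a finitary calculus exists depends on the language. For finite complement-closed families, regularity is necessary and sufficient. The same holds for a single iteration $\alpha^S$ over deterministic models. For squares, cubes and all other gapped sets, applying the iteration to one atomic action already rules out every finitary calculus.

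These results do not decide the particular conjecture of [6] on expressing transitive closure structurally, since positive iteration is regular. They show how far a solution could extend. A method for removing $\omega$-rules cannot rest only on their shape, on cut elimination or on closure under substitution. It must exploit properties of the index language, and in the two settings above the required property is exactly regularity.
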